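\documentclass[fleqn,a4paper,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{proper}{Property}

\title[Two-point function of triangulations: an elementary derivation]
{The distance-dependent two-point function of triangulations:
an elementary derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained derivation of the exact distance-dependent
two-point function of planar triangulations. We rewrite the two classical
equations for slices in terms of the slices of height larger than $k$. A
telescoping identity shows that the two corresponding generating functions are
proportional to $1/U_k^2$ and $1/(U_kU_{k+1})$ for a single sequence $U_k$, and
the formula for the sum of the roots of a quadratic shows that $U_k$ obeys the
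Chebyshev recursion. No ansatz is made and no earlier enumeration result is used.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The \emph{distance-dependent two-point function} of a family of planar maps
counts these maps according to their size and to the graph distance between two
marked points. Its scaling limit was predicted by Ambj\o rn and Watabiki
\cite{AW}, and the first exact discrete formulas are due to Bouttier,
Di~Francesco and Guitter \cite{GEOD}. For \emph{triangulations}, the problem
reduces to a pair of non-linear equations for the generating functions $R_k$ and
$S_k$ of \emph{slices}, which are triangulated domains lying between two
geodesics.

The explicit answer has been reached in several ways. Di~Francesco
\cite{PDFRaman} guessed the solution of these equations, which may then be
checked by substitution. Bouttier and Guitter \cite{BG12} derived it from the
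enumeration of maps with a boundary, through continued fractions and Hankel
determinants. Guitter \cite{Gui17} cut slices along a dividing line, passed to
simple triangulations, and solved the resulting recursion with the help of
Tutte's solution \cite{TutteCPT} of a functional equation. Curien and M\'enard
\cite{CM18} computed the two-point function from Krikun's skeleton
decomposition, using the enumeration of triangulations of polygons. Each of
these proofs thus takes as input either the answer itself or the solution of
another enumeration problem.

In this paper, we show that neither input is needed: \emph{the classical
equations can be solved directly, in a few lines}. Once written for the
differences $R_\infty-R_k$ and $S_\infty-S_k$, they telescope into the relation
$v_k^2=u_ku_{k+1}$ (eq.~\eqref{eq:integral} below). This relation dictates a
change of unknown which makes the problem \emph{linear} (eq.~\eqref{eq:cheb}).
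In contrast with a check by substitution, there is no trial solution to insert
and no uniqueness statement to invoke. The usual parameter $\lambda$ appears only
at the very end, when we write down the solution of a three-term recursion with
constant coefficients.

Several of our ingredients are known. Slices and their decomposition are due to
Bouttier and Guitter \cite{BG12,BG14}; see also \cite{HDR,AB}. We prove the few
facts that we need about them. Expanding around $k=\infty$ is the first step of
the perturbative method of \cite{GEOD}, where Chebyshev polynomials also appear.
Conserved quantities for such equations are classical \cite{DFG,BG12}, and ours
is equivalent to the constancy of $S_k-gR_kR_{k+1}$, which is explained
combinatorially in \cite{Gui17}. Exchanging the two roots of a quadratic is the
mechanism behind QRT maps \cite{QRT}. Closest in spirit are \cite{TWOWALL} and
the work of Brown and Ercolani \cite{BE}, where related scalar recursions are
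integrated by elliptic functions; in \cite{BE} the combinatorial solution is
then obtained by degenerating the elliptic curve. Our contribution is the direct
linearization of Section~\ref{sec:solution}.

We proceed as follows. Section~\ref{sec:slices} defines slices, relates them to
the two-point function and establishes the classical equations.
Section~\ref{sec:solution} solves these equations, and Section~\ref{sec:final}
states the resulting formulas, which completes the proof. As a complement,
Section~\ref{sec:Tutte} recovers the recursion of \cite{Gui17} with Tutte's
kernel. Section~\ref{sec:conclusion} contains some closing comments.

\section{Slice generating functions: reminders}
\label{sec:slices}

\subsection{Definitions}
All maps are planar and connected, and may have loops and multiple edges. In a
\emph{triangulation}, all faces have degree $3$. In a \emph{triangulation with a
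boundary}, one face, the outer face, is exempt from this condition. Its contour
need not be simple, and we follow it with the outer face on our right. Every
other face has weight $g$. All computations take place in the field
$\mathbb{Q}((g))$ of formal Laurent series.

When a vertex $o$ is marked, the \emph{height} of a vertex is its distance to
$o$. An edge is \emph{descending} from $x$ if it leads from $x$ to a lower vertex,
so that the geodesics to $o$ are the paths to $o$ made of descending edges.
Heights are characterized by three local conditions:
\begin{itemize}
\item[(H)] $o$ has height $0$, adjacent heights differ by at most $1$, and every
vertex other than $o$ has a descending edge.
\end{itemize}
An operation on maps which preserves (H) therefore preserves heights. The
\emph{leftmost geodesic} from a corner is obtained by taking, at each vertex, the
first descending edge clockwise from the edge of arrival (from the corner, at the
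first step). It is the only geodesic from this corner such that no descending
edge leaves it on its left.

A \emph{slice} is a triangulation with a boundary whose contour is divided into
three consecutive walks: the \emph{base}, of positive length, from a vertex $a$ to
a vertex $b$; the \emph{right side}, from $b$ to a vertex $o$ called the
\emph{apex}; and the \emph{left side}, from $o$ back to $a$. We require that
\begin{itemize}
\item the left side, read from $a$ to $o$, is a geodesic;
\item the right side is the \emph{unique} geodesic from $b$ to $o$, that is, it is
a geodesic and no other edge descends from its vertices.
\end{itemize}
The \emph{type} of the slice is the sequence $(h_0,\dots,h_p)$ of heights along
its base. We denote by $Z(h_0,\dots,h_p)$ the generating function of slices of
this type (zero if some $h_i$ is negative), and set
\begin{equation*}
R_k=Z(k,k-1)\ ,\qquad S_k=Z(k,k)\ .
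\end{equation*}
In particular $R_0=S_{-1}=0$.

A slice is \emph{reduced} if its sides meet only at the apex. If they meet
earlier, they coincide from there on, by uniqueness of the right side. The apex
is then the tip of a pendant edge, and erasing this edge leaves an arbitrary
slice with all heights lowered by $1$. Reduced slices of type $(h_0,\dots,h_p)$
are thus counted by
\begin{equation}
Z(h_0,\dots,h_p)-Z(h_0-1,\dots,h_p-1)\ .
\label{eq:reduced}
\end{equation}
Hence $R_k$ and $S_k$ also count the reduced slices of types $(\ell,\ell-1)$ and
$(\ell,\ell)$ with $\ell\leq k$, which is their definition in \cite{Gui17}.

\subsection{The distance-dependent two-point function}
For $k\geq0$, the two-point function $G_k$ is the generating function of
triangulations with a root edge (a marked oriented edge) and a marked vertex $o$
at distance $k$ from the origin of the root edge.

\begin{proper}
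\label{prop:closing}
For $k\geq0$, the reduced slices of type $(k,j,k)$, with $j$ arbitrary, are
counted by $G_k+\delta_{k,0}+\delta_{k,1}$.
\end{proper}

\begin{proof}
Open the root edge into an outer face of degree $2$. This produces exactly once
each rooted triangulation with a boundary of length $2$, except for the map made
of a single edge. Marking either end of that edge accounts for
$\delta_{k,0}+\delta_{k,1}$.

Now slit the map along the leftmost geodesic from the outer corner at the origin
of the root. That is, duplicate the edges of this geodesic and its vertices other
than $o$, so that the slit becomes part of the outer face. This preserves (H).
The result is a reduced slice whose base is the old boundary and whose right side
is the left bank of the slit, from which no other edge descends. Conversely,
gluing together the two sides of a reduced slice of type $(k,j,k)$ preserves (H).
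No descending edge leaves the seam on its left, so the seam is the leftmost
geodesic, and the two operations are mutually inverse.
\end{proof}

\subsection{Classical relations for slice generating functions}

\begin{proper}
\label{prop:product}
We have $Z(h_0,h_1,h_2)=Z(h_0,h_1)\,Z(h_1,h_2)$.
\end{proper}

\begin{proof}
Draw the leftmost geodesic from the middle corner of the base, and close it into
a simple curve by an arc in the outer face ending at the corner between the two
sides. Cut along this curve, each piece keeping a copy of the geodesic. Both
pieces satisfy (H). The geodesic becomes the right side of the left piece, where
no other edge descends from it, and the left side of the right piece. We thus get
two slices, of types $(h_0,h_1)$ and $(h_1,h_2)$.

Conversely, given two such slices, glue the right side of the first to the left
side of the second. This preserves (H). Apart from the seam itself, the first
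slice brings no edge descending from a vertex of the seam. Hence the seam is the
leftmost geodesic, and the right side of the second slice remains a unique
geodesic, even where it runs along the seam.
\end{proof}

\begin{proper}
\label{prop:base}
For $k\geq0$ we have $Z(k,k+1)=1$. For $h\in\{k-1,k\}$ with $h\geq0$, we have
\begin{equation}
Z(k,h)=\delta_{h,k-1}+g\sum_j Z(k,j,h)\ .
\label{eq:base}
\end{equation}
\end{proper}

\begin{proof}
In a slice of type $(k,k+1)$, the base edge followed by the left side is a
geodesic from $b$, so it is the right side. The slice is then just a path.

Consider now a slice of type $(k,h)$. If its base edge belongs to a side, then
$h=k-1$ and this edge is the first one of the left side, read from $a$. The rest
of the left side must be the right side, and the slice is again a path, which
gives the term $\delta_{h,k-1}$. Otherwise the base edge borders an inner
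triangle. Erase it and take the other two edges of the triangle as the new base.
This preserves (H), since the left side is untouched, and gives a slice of some
type $(k,j,h)$. Conversely, in any such slice we may close the base into a
triangle by a new edge from $a$ to $b$. This preserves (H). The new edge can be
descending only from $a$ and only if $h=k-1$, in which case $a$ is too high to lie
on the right side. So we do obtain a slice.
\end{proof}

Properties~\ref{prop:product} and \ref{prop:base} give the classical system
\begin{equation}
\left\{
\begin{aligned}
R_k&=1+g\,R_k\,(S_{k-1}+S_k)\ , &\qquad& k\geq1\\
S_k&=g\,(S_k^2+R_k+R_{k+1})\ , && k\geq0\ .
\end{aligned}
\right.
\label{eq:system}
\end{equation}
Moreover $\sum_jZ(k,j,k)=S_k/g$ by \eqref{eq:base}, so that
Property~\ref{prop:closing} and eq.~\eqref{eq:reduced} give
\begin{equation}
G_k=\frac{S_k-S_{k-1}}{g}-\delta_{k,0}-\delta_{k,1}\ .
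\label{eq:twopoint}
\end{equation}

\section{A direct solution of the classical system}
\label{sec:solution}

\subsection{Subtracting the limits}
By \eqref{eq:system} and induction on $n$, the coefficients of $g^n$ in $R_k$ and
$S_k$ do not depend on $k$ for $k>n$. These series therefore have limits
$R=R_\infty$ and $S=S_\infty$, which are the power series determined by
\begin{equation}
R=1+2g\,R\,S\ ,\qquad S=g\,(S^2+2R)\ .
\label{eq:limit}
\end{equation}
Define $u_k$, $v_k$ and $w$ by
\begin{equation*}
R_k=R\,(1-u_k)\ ,\qquad S_k=S-\sqrt{R}\;v_k\ ,\qquad w=\frac{1}{g\,R^{3/2}}\ .
\end{equation*}
Then $u_0=1$ and $u_k,v_k\to0$. Triangulations can have arbitrarily large
diameter, so no $G_k$ vanishes. By \eqref{eq:twopoint}, the $v_k$ are thus
non-zero and pairwise distinct.

The first line of \eqref{eq:system} reads $R_k\,(1-gS_{k-1}-gS_k)=1$. The second
line, subtracted from its limit, reads
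$(S-S_k)(1-gS-gS_k)=g\,(2R-R_k-R_{k+1})$. Since $1-2gS=1/R$, these two equations
become
\begin{align}
u_k\,(w+v_{k-1}+v_k)&=v_{k-1}+v_k\ , && k\geq1\ ,
\label{eq:A}\\
v_k\,(w+v_k)&=u_k+u_{k+1}\ , && k\geq0\ .
\label{eq:B}
\end{align}

\subsection{A linear recursion}
The difference of two consecutive equations \eqref{eq:B} is
\begin{equation*}
(v_k-v_{k-1})(w+v_{k-1}+v_k)=u_{k+1}-u_{k-1}\ .
\end{equation*}
Multiplying by $u_k$ and using \eqref{eq:A}, we get
$v_k^2-v_{k-1}^2=u_ku_{k+1}-u_{k-1}u_k$. So $v_k^2-u_ku_{k+1}$ does not depend on
$k$. As it tends to $0$, we have
\begin{equation}
v_k^2=u_k\,u_{k+1}\ ,\qquad k\geq0\ .
\label{eq:integral}
\end{equation}
This tells us to take square roots. Put $U_{-1}=0$, $U_0=1$ and
$U_{k+1}=1/(v_kU_k)$ for $k\geq0$. By \eqref{eq:integral} and induction,
\begin{equation}
u_k=\frac{1}{U_k^2}\ ,\qquad v_k=\frac{1}{U_k\,U_{k+1}}\ ,
\label{eq:uvU}
\end{equation}
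and \eqref{eq:B} becomes
\begin{equation*}
U_k^2-w\,U_k\,U_{k+1}+U_{k+1}^2=1\ ,
\end{equation*}
which also holds for $k=-1$. For $k\geq0$, both $U_{k-1}$ and $U_{k+1}$ are
therefore roots of $X^2-wU_kX+U_k^2-1$. They are distinct, because $U_1\neq0$ and
$v_k\neq v_{k-1}$ for $k\geq1$. Taking their sum, we obtain the Chebyshev
recursion
\begin{equation}
U_{k-1}+U_{k+1}=w\,U_k\ ,\qquad U_{-1}=0\ ,\quad U_0=1\ .
\label{eq:cheb}
\end{equation}

\section{Final expressions}
\label{sec:final}

It only remains to write down the solution of \eqref{eq:cheb}. Let
$q=g+O(g^3)$ be the power series such that $q+1/q=w$, and set $\lambda=q^2$.

\begin{thm}
The series $\lambda=g^2+O(g^4)$ satisfies $\lambda+1/\lambda+2=1/(g^2R^3)$, and
\begin{equation*}
g=\frac{\sqrt{\lambda\,(1+\lambda)}}{(1+10\lambda+\lambda^2)^{3/4}}\ ,\qquad
R=\frac{\sqrt{1+10\lambda+\lambda^2}}{1+\lambda}\ ,\qquad
S=\frac{R-1}{2g\,R}\ .
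\end{equation*}
For $k\geq0$, the slice generating functions are
\begin{equation*}
R_k=R\,\frac{(1-\lambda^k)(1-\lambda^{k+2})}{(1-\lambda^{k+1})^2}\ ,\qquad
S_k=S-g\,R^2\,\lambda^k\,
\frac{(1-\lambda)(1-\lambda^2)}{(1-\lambda^{k+1})(1-\lambda^{k+2})}\ .
\end{equation*}
The two-point function is given by $G_0=S_0/g-1$ and, for $k\geq1$, by
\begin{equation*}
G_k=\frac{(1-\lambda)^3\,(1+10\lambda+\lambda^2)}{1+\lambda}\,
\frac{\lambda^{k-1}\,(1+\lambda^{k+1})}
{(1-\lambda^k)(1-\lambda^{k+1})(1-\lambda^{k+2})}-\delta_{k,1}\ .
\end{equation*}
\end{thm}

\begin{proof}
The first relation is $(q+1/q)^2=w^2$. By \eqref{eq:limit} we have
$R^{-2}=(1-2gS)^2=1-8g^2R$, that is, $R^2=1+8/w^2$. With $w=(1+\lambda)/q$, this
gives $R$, then $g=1/(wR^{3/2})$, and $S$ follows from \eqref{eq:limit}.

The solution of \eqref{eq:cheb} is $U_k=q^{-k}(1-\lambda^{k+1})/(1-\lambda)$. By
\eqref{eq:uvU} and $\sqrt R=gR^2w$,
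\begin{equation*}
R_k=R\left(1-\frac{1}{U_k^2}\right)\ ,\qquad
S_k=S-\frac{g\,R^2\,w}{U_k\,U_{k+1}}\ ,
\end{equation*}
which are the stated formulas. Finally, for $k\geq1$, eq.~\eqref{eq:twopoint}
gives
\begin{equation*}
G_k+\delta_{k,1}=R^2\,w\,\frac{U_{k+1}-U_{k-1}}{U_{k-1}\,U_k\,U_{k+1}}\ ,
\end{equation*}
where $U_{k+1}-U_{k-1}=q^{-k-1}(1+\lambda^{k+1})$.
\end{proof}

These are the final expressions of \cite{Gui17}, except that the factor
$(1-\lambda)^3$ in $G_k$ is misprinted as $(1-\lambda^3)$ in the arXiv text of
that paper. As a check, the coefficients of $g^2$ in $G_0$, $G_1$ and $G_2$ are
$4$, $7$ and $1$. Their sum is $12$, as it should be for the four rooted
triangulations with two faces, each of which has three vertices. The misprinted
factor would give $10$ in place of $7$.

\section{Back to Tutte's kernel}
\label{sec:Tutte}

The proof of the Theorem is complete, and does not depend on this section. We
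show here that the recursion on which \cite{Gui17} is based also follows from
Section~\ref{sec:solution}.

Let $\tilde h_i$ count, with a weight $\tilde g$ per inner face, the rooted
triangulations without loops or multiple edges whose boundary is a chordless
simple cycle of length $i\geq3$. Put
$\tilde\Phi(t)=\sum_{i\geq3}\tilde h_i\,t^{i-3}$ and
$F(t)=\tilde\Phi(t)/(1-t\,\tilde\Phi(t))$. Tutte \cite{TutteCPT} proved that
\begin{equation}
t\,\tilde\Phi(t)=\tilde g\,\big(t+F(t)-\tilde h_3\big)\ ,\qquad
\tilde g\,\tilde h_3=\theta\,(1-2\theta)\ ,
\label{eq:Tutte}
\end{equation}
where $\theta=O(\tilde g^2)$ solves $\tilde g^2=\theta\,(1-\theta)^3$. As in
\cite{Gui17}, set
\begin{equation*}
\tilde g=g\,R_1^{3/2}\ ,\qquad r_k=\frac{R_k}{R_1}\ ,\qquad
t_k=\frac{S_k-S_0}{\sqrt{R_1}}\ .
\end{equation*}

\begin{proper}
For $k\geq1$ we have $t_k=F(t_{k-1})$ and
$r_k=1+t_{k-1}t_k=1/(1-t_{k-1}\tilde\Phi(t_{k-1}))$.
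\end{proper}

\begin{proof}
Since $U_1=w$, we have $R_1=R\,(1-w^{-2})$. Hence $\theta=w^{-2}$ and
$t_k=(w^{-1}-v_k)/\sqrt{1-\theta}$. With $U_2=w^2-1$, this gives
$\tilde g\,t_1=\theta\,(1-2\theta)$, so that $t_1=\tilde h_3=F(t_0)$. Next,
$U_{k-1}$ and $U_{k+1}$ have sum $wU_k$ and product $U_k^2-1$, whence
$(w^{-1}-v_{k-1})(w^{-1}-v_k)=\theta-u_k$. This is the relation
$r_k=1+t_{k-1}t_k$.

The first line of \eqref{eq:system} gives
$1-1/r_k=\tilde g\,(t_{k-1}+t_k-t_1)$. In other words $P(t_{k-1},t_k)=0$, where
$P$ is the symmetric polynomial
\begin{equation*}
P(s,t)=st-\tilde g\,(1+st)(s+t-t_1)\ .
\end{equation*}
On the other hand $1+tF=1/(1-t\tilde\Phi)$, so \eqref{eq:Tutte} says that
$P(t,F(t))=0$. For $k\geq2$, the series $F(t_{k-1})$ is therefore one of the two
roots $t_{k-2}$, $t_k$ of the quadratic $P(t_{k-1},\cdot\,)$. By induction
$F(t_{k-2})=t_{k-1}$, so the first root would give
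$F(t_{k-1})-F(t_{k-2})=-(t_{k-1}-t_{k-2})$. This is impossible: all coefficients
of $F$ are multiples of $g$, so the left-hand side is a multiple of
$g\,(t_{k-1}-t_{k-2})$. Hence $F(t_{k-1})=t_k$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have obtained the two-point function of triangulations from the classical
slice equations alone. The computation is the discrete counterpart of a familiar
one. Up to normalization, the scaling limit of $u_k$ obeys $u''=6u^2+4u$
\cite{GEOD}. One multiplies by $u'$ and integrates from infinity to get
$u'^2=4u^3+4u^2$. The substitution $u=1/U^2$ then gives $U'^2=1+U^2$, and
differentiating gives the linear equation $U''=U$. Section~\ref{sec:solution}
shows that each of these steps can be carried out exactly before taking the
limit.

In terms of slices, the key relation \eqref{eq:integral} reads
$R\,(S-S_k)^2=(R-R_k)(R-R_{k+1})$. Both sides count tuples of reduced slices with
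lower bounds on their heights, and it would be interesting to have a direct
bijection between them.

\end{document}
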